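\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pb}{\bar p}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Long-time entanglement and optimal noise in a monitored two-qubit system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two qubits with coupling $J$, local white noise of strength $\Gamma$ and local monitoring at rate $\kappa$. Earlier analytical results for their average entanglement hold only at short times, and the steady state has been studied numerically. We sum the noise to all orders and obtain an expansion of the average squared concurrence whose error is bounded uniformly in time. For $\kappa\ll\Gamma$ we prove that the steady-state concurrence has a density proportional to $(1+\kappa\Gamma\C^2/J^2)^{-2}$, with an error bound independent of $J$. Under weak monitoring the average squared concurrence is largest at $\Gamma\simeq0.724J$. At every measurement strength it initially decreases with the noise, as $\Gamma\ln(1/\Gamma)$ with an explicit coefficient. For all parameters the average concurrence is of order $J/\sqrt{J^2+\kappa\Gamma+\kappa^2}$.
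\end{abstract}

\maketitle

\section{Introduction}

Entanglement along quantum trajectories carries information that is absent from the averaged state. In extended systems it distinguishes the phases produced by the competition of unitary evolution and measurement~\cite{Li,Skinner}. For two qubits it can be followed experimentally, one trajectory at a time~\cite{Roch,Chantasri16}. It is hard to compute even there, because it is nonlinear in the state and its equations of motion do not close.

Exact results are known in special settings. The average concurrence of uncoupled, locally monitored qubits obeys simple decay laws~\cite{Vogelsberger,Barchielli}. Stationary distributions have been found for a single driven qubit~\cite{Benoist}, and for one monitored qubit in a register driven by fully isotropic noise~\cite{Schomerus}.

Shea and Romito~\cite{Shea} considered two coupled qubits with local noise and local monitoring. From a stochastic path integral~\cite{CDJ} they derived a diagrammatic approximation to the average squared concurrence. It describes the early oscillations but tends to zero at long times, and they suggested that an infinite resummation would be needed. Their simulations showed a steady-state entanglement that is non-monotonic in the noise. Leung and Romito~\cite{Leung} extended the numerical study to inefficient detectors and to chains. In both works the explanation of the non-monotonicity is heuristic, and we know of no analytical treatment of this steady state.

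In this work we carry out the resummation and analyse the steady state, with a bound on every error. We obtain an expansion valid at all times, Eq.~\eqref{eq:dyson}, the distribution of the concurrence when noise dominates measurement, Eqs.~\eqref{eq:law} and \eqref{eq:lawerr}, and the singular response to weak noise, Eq.~\eqref{eq:dip}. Together these prove the non-monotonicity for weak monitoring and locate its maximum, Eq.~\eqref{eq:opt}. They also show that the conclusion of Ref.~\cite{Shea} that weak noise always increases the entanglement fails for the squared concurrence as $\Gamma\to0$. Finally, Eq.~\eqref{eq:all} gives the size of the average concurrence for all parameters.

\section{The model: generator of the noisy monitored dynamics}

The Hamiltonian is
\begin{equation}
H=H_0+\sqrt\Gamma\,(\dot W_1\sigma_{1,y}+\dot W_2\sigma_{2,y}),\qquad
H_0=iJ\big(|01\rangle\langle10|-|10\rangle\langle01|\big),
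\end{equation}
where $W_1,W_2$ are independent Wiener processes. Each $\sigma_{i,z}$ is monitored through Kraus operators proportional to $\exp[-\delta t(r-\sigma_{i,z})^2/4\tau]$, and we set $\kappa=1/\tau$. We follow the normalisation of the unitary terms in the amplitude equations of Ref.~\cite{Shea}; other conventions rescale $J$ and $\Gamma$. All three rates are positive. As in Refs.~\cite{Shea,Leung}, we take real states
\begin{equation}
\psi=a|00\rangle+c|01\rangle+\alpha|10\rangle+\gamma|11\rangle ,
\end{equation}
which form a sphere $S^3$ preserved by the dynamics. The concurrence is $\C=|s|$, with $s=2(a\gamma-\alpha c)$.

Let $x_i$, $z_i$ and $\xi$ be the quantum expectation values of $\sigma_{i,x}$, $\sigma_{i,z}$ and $\sigma_{1,x}\sigma_{2,x}$, and let $w=z_1-z_2$. We denote by $\cU$, $R_i$ and $V_i$ the derivatives along the flows $\dot\psi=-iH_0\psi/J$, $\dot\psi=-i\sigma_{i,y}\psi$ and $\dot\psi=\frac12(\sigma_{i,z}-z_i)\psi$. Trajectory averages evolve as $\av f_t=(e^{t\cL}f)(\psi_0)$, where
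\begin{equation}
\cL=\cL_0+\kappa\cM,\qquad \cL_0=J\cU+\Gamma\cN,\qquad
\cN=\tfrac12\sum_iR_i^2,\qquad \cM=\sum_i\big(\tfrac12V_i^2+z_iV_i\big).
\end{equation}
The term $z_iV_i$ accounts for the Born-rule mean of the readout. We repeatedly use the chain rule
\begin{equation}
\cL\varphi(f)=\varphi'\cL f+\tfrac12\varphi''\sum_i\big[\Gamma(R_if)^2+\kappa(V_if)^2\big]
\label{eq:chain}
\end{equation}
and the following identities, obtained by direct differentiation:
\begin{equation}
\begin{gathered}
\cU s=w,\qquad \cU w=2(\xi-s),\qquad R_is=0,\qquad V_is=-z_is,\qquad \cM s=-s,\\
R_iz_i=-2x_i,\qquad R_ix_i=2z_i,\qquad V_iz_i=1-z_i^2,\qquad x_i^2+z_i^2=1-s^2 .
\end{gathered}
\end{equation}

Let $d\psi$ be the uniform probability measure, under which $s$ is uniform on $[-1,1]$. The fields $\cU$ and $R_i$ are divergence free. The field $V_i$ is the gradient of the spherical harmonic $z_i/4$, so $\operatorname{div}V_i=-2z_i$ and
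\begin{equation}
\cM^\dagger1=6(z_1^2+z_2^2)-4\le8 .
\label{eq:adj}
\end{equation}
Every initial state converges to the same steady state, which has a smooth positive density $q$ (Appendix~\ref{ap:erg}). Plain brackets $\av\cdot$ denote averages in this state, and ``stationarity of $f$'' means $\av{\cL f}=0$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants unless we state otherwise.

\section{Time-uniform approximation for the average squared concurrence}

\subsection{Resummation of the noise}

We expand around $\cL_0$, which contains the noise to all orders. This operator preserves the polynomials in $\psi$ of any given maximal degree, while $\cM$ raises the degree by four and annihilates constants. Appendix~\ref{ap:relax} shows that zero-mean polynomials decay under $\cL_0$ at a rate $\gtrsim\Delta$, where
\begin{equation}
\frac1\Delta=\frac1\Gamma+\frac{\Gamma}{J^2}.
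\end{equation}
Hence $\|\cM e^{t\cL_0}f\|_\infty\le Ke^{-\Delta t/K}\|f\|_\infty$ for every polynomial $f$, with $K$ depending only on the degree.

We iterate $e^{t\cL}=e^{t\cL_0}+\kappa\int_0^te^{(t-t')\cL}\cM e^{t'\cL_0}dt'$ a total of $n$ times and apply the result to $s^2$. The remainder contains $n$ factors $\cM e^{t_j\cL_0}$ acting on polynomials, followed by one factor $e^{t'\cL}$, which is a contraction in the supremum norm. Each time integral therefore contributes at most a constant times $\min(t,1/\Delta)$, and
\begin{equation}
\Big|\av{\C^2}_t-\sum_{k<n}\kappa^kT_k(t)\Big|\le K_n\big[\kappa\min(t,1/\Delta)\big]^n,\qquad
T_k(t)=\int_{t_0+\dots+t_k=t}\big(e^{t_k\cL_0}\cM\cdots\cM e^{t_0\cL_0}s^2\big)(\psi_0).
\label{eq:dyson}
\end{equation}
The constant $K_n$ is independent of the time, the rates and the initial state. Each $T_k$ is an integral of finite matrix exponentials. Equation~\eqref{eq:dyson} covers the short-time regime of Ref.~\cite{Shea} at any noise strength. For $\kappa\ll\Delta$ it remains accurate up to $t=\infty$.

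\subsection{Leading terms in closed form}

Consider the two mutually commuting Pauli triples
\begin{equation}
\mathbf S=(\sigma_{1,y},\ \sigma_{1,x}\sigma_{2,y},\ \sigma_{1,z}\sigma_{2,y}),\qquad
\mathbf S'=(\sigma_{2,y},\ \sigma_{1,y}\sigma_{2,x},\ \sigma_{1,y}\sigma_{2,z}).
\end{equation}
In these variables $H=\frac J2(S_2-S_2')+\sqrt\Gamma(\dot W_1S_1+\dot W_2S_1')$ describes two independent spins. The matrix $O_{jk}=\psi^TS_jS_k'\psi$ is orthogonal, with $O_{11}=-s$, $O_{31}=z_1$ and $O_{13}=z_2$. The two spins rotate its two indices.

Without measurement we thus have $s(t)=-\mathbf n^TO(0)\mathbf n'$. The unit vectors $\mathbf n$ and $\mathbf n'$ are independent. Each is distributed as a spin that starts along axis 1, precesses about axis 2 and diffuses about axis 1. Let $f_j$ be the mean of $n_j^2-\frac13$, and $b$ the mean of $n_1n_3$ up to a sign. Then
\begin{equation}
\dot f_1=2Jb,\qquad \dot b=J(f_3-f_1)-2\Gamma b,\qquad \dot f_3=-2Jb-4\Gamma(f_1+2f_3),
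\label{eq:ode}
\end{equation}
with initial values $(f_1,b,f_3)=(\frac23,0,-\frac13)$. The means of $n_1n_2$ and $n_2n_3$ remain zero. For the initial state $(\frac12,\frac12,\frac12,\frac12)$ of Ref.~\cite{Shea}, the nonzero entries of $O$ are $O_{12}=O_{21}=O_{33}=1$, so
\begin{equation}
T_0(t)=2\big(\tfrac13+f_1\big)\big(\tfrac13-f_1-f_3\big)+\big(\tfrac13+f_3\big)^2 .
\end{equation}
This equals $\sin^4Jt$ at $\Gamma=0$, and it tends to $1/3$ for every $\Gamma>0$.

At long times the last propagator in $T_1$ projects onto the uniform average. Orthogonality of the spin-2 rotation matrices gives
\begin{equation}
\int(O_{31}^2-\tfrac13)(\mathbf n^TO\mathbf n')^2d\psi=\tfrac15(n_3^2-\tfrac13)(n_1'^2-\tfrac13).
\end{equation}
Together with Eq.~\eqref{eq:adj}, this yields
\begin{equation}
T_1(\infty)=\int_0^\infty\!dt\int(\cM^\dagger1)\,e^{t\cL_0}s^2\,d\psi=\frac{12}5\int_0^\infty f_1f_3\,dt .
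\end{equation}
Set $\mu=\Gamma/J$ and $[uv]=9J\int_0^\infty uv\,dt$. Integrating the time derivatives of the six quadratic monomials in $f_1,b,f_3$ gives
\begin{equation}
\begin{gathered}
[f_1b]=-1,\qquad [f_3b]=-1+2\mu[bb],\qquad 4[f_3b]+16\mu[f_3f_3]+8\mu[f_1f_3]=1,\\
[f_3b]-4\mu[f_1f_3]-2\mu[f_1f_1]=0,\qquad 2[bb]+[f_1f_3]-[f_1f_1]+2\mu=0,\\
[f_3f_3]-[f_1f_3]-2[bb]-10\mu[f_3b]+4\mu=0 .
\end{gathered}
\end{equation}
The solution has $[f_1f_3]=-F(\mu)/96$, where
\begin{equation}
F(\mu)=\frac{25}\mu+64\mu+\frac{150\mu}{1+10\mu^2}\asymp\frac J\Delta .
\end{equation}
Therefore
\begin{equation}
\av{\C^2}=\frac13-\frac{\kappa F(\mu)}{360J}+O(\kappa^2/\Delta^2).
\label{eq:first}
\end{equation}

The same function controls the whole distribution. For small $\kappa/\Delta$, Appendix~\ref{ap:relax} shows that $q=1+\kappa q_1+O(\kappa^2/\Delta^2)$ in $L^2(d\psi)$, where $q_1$ is a quartic polynomial with zero mean. The marginal of $q_1$ in $s$ is then a quadratic polynomial, whose even part is fixed by Eq.~\eqref{eq:first}. The density of $\C$ on $[0,1]$ and its mean are
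\begin{equation}
P(\C)=1-\frac{\kappa F(\mu)}{32J}\Big(\C^2-\frac13\Big)+O(\kappa^2/\Delta^2),\qquad
\av\C=\frac12-\frac{\kappa F(\mu)}{384J}+O(\kappa^2/\Delta^2),
\label{eq:firstC}
\end{equation}
where the first error is measured in $L^2$.

\section{Steady-state entanglement}

\subsection{Distribution of the concurrence}

The expansion above fails when $g=\kappa\Gamma/J^2$ is not small. We now treat every $g$, assuming only that $\delta=\sqrt{\kappa/\Gamma}$ is below a small absolute constant $\delta_0$. We combine an averaging corrector~\cite{Pavliotis} with the generator form of Stein's method~\cite{Barbour}.

Let $u(s)$ be a test function and let $D=J^2/2\Gamma$. We take the stationarity condition for an antiderivative of $u$ and add $J/2\Gamma$ times that for $wu$. Since $\cN(wu)=-2wu$, the terms $J\av{wu}$ cancel. With $y=z_1^2+z_2^2-(1-s^2)$, what remains is the exact identity
\begin{equation}
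\av{Au'+Bu}=-D\av{(y-2z_1z_2)u'+2\xi u}-\frac\kappa2\av{s^2yu'}-\frac{\kappa J}{2\Gamma}\av{\cM(wu)},
\label{eq:stein}
\end{equation}
where
\begin{equation}
A=D(1-s^2)(1+gs^2),\qquad B=-2D(1+g)s .
\end{equation}
The left side is the stationarity condition of a diffusion in $s$ alone. The density of that diffusion solves $(AP_g)'=BP_g$. Normalised on $0\le\C\le1$, it is
\begin{equation}
P_g(\C)=\frac{2(1+g)}{1+\Theta}\,\frac1{(1+g\C^2)^2},\qquad \Theta=(1+g)\frac{\arctan\sqrt g}{\sqrt g}.
\label{eq:law}
\end{equation}
Appendix~\ref{ap:err} bounds the right side of Eq.~\eqref{eq:stein} and proves that, uniformly in $J$,
\begin{equation}
\int_0^1|P-P_g|\,d\C\lesssim\delta,\qquad
\av\C=\frac{1+O(\delta)}{1+\Theta},\qquad
\av{\C^2}=\frac{\Theta-1}{g(\Theta+1)}\,[1+O(\delta)].
\label{eq:lawerr}
\end{equation}
The errors in the two moments are relative, so the formulas remain useful when the entanglement is small. In particular, as $\Gamma\to\infty$,
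\begin{equation}
\av\C\simeq\frac{2J}{\pi\sqrt{\kappa\Gamma}},\qquad \av{\C^2}\simeq\frac{J^2}{\kappa\Gamma}.
\end{equation}
Strong noise turns the coherent exchange into a diffusion of $s$ at the rate $D$, which competes with the disentangling rate $\kappa$. For small $g$, Eq.~\eqref{eq:law} gives $\av{\C^2}\simeq\frac13-\frac{8g}{45}$, matching the large-$\mu$ limit of Eq.~\eqref{eq:first}. A related inverse-square law holds for the population of a single monitored qubit under isotropic noise~\cite{Schomerus}.

\subsection{Weak noise}
\label{sec:weak}

We next let $\Gamma\to0$ at fixed $\beta=2J/\kappa$. In this subsection we set $\kappa=1$, write $\ell=\ln(1/\Gamma)$, and allow constants to depend on $\beta$. Define
\begin{equation}
c+i\alpha=\sqrt p\,e^{i\theta/2},\qquad \pb=1-p,\qquad \eta=a\gamma .
\end{equation}
Then $s=2\eta-p\sin\theta$, $|\eta|\le\pb/2$ and $z_{1,2}=a^2-\gamma^2\pm p\cos\theta$. Differentiation gives
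\begin{equation}
\begin{gathered}
\cU p=\cU\eta=\cM p=0,\qquad \cM\eta=-\eta,\qquad V_i\eta=-z_i\eta,\qquad \cU\theta=-2,\qquad V_{1,2}\theta=\mp\sin\theta,\\
\cN p=2(\pb-p),\qquad \cN\eta=-\xi,\qquad \sum_i(R_ip)^2=4\sum_i(R_i\eta)^2=4(p\pb-4\eta\alpha c)\le8p\pb,\\
Q\equiv\tfrac12\sum_i(V_ip)^2=p^2\big[\pb^2(1+\cos^2\theta)-4\eta^2\big],\qquad \sum_i(V_ip)(V_i\theta)=-2p\pb\sin\theta\cos\theta .
\end{gathered}
\label{eq:ids}
\end{equation}
Stationarity of $p$ shows that $\av p=\frac12$ exactly.

We first estimate $X=\av{p\pb}$ and $Y=\av{|\eta|}$. Stationarity of $(\eta^2+\nu^2)^{1/2}$ gives $Y\le2\nu+\Gamma+\Gamma X/\nu$ for every $\nu>0$, so
\begin{equation}
Y\lesssim\Gamma+\sqrt{\Gamma X}.
\label{eq:Y}
\end{equation}
Next take $\varphi=p\ln(p+\Gamma)$, for which $p\varphi''=1-\Gamma^2/(p+\Gamma)^2$. By Eqs.~\eqref{eq:chain} and \eqref{eq:ids},
\begin{equation}
\cM\varphi=Q/p+O(\Gamma),\qquad \cN\varphi=2\pb\ln(p+\Gamma)+O(1).
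\end{equation}
The same relations hold with $p$ and $\pb$ exchanged. Stationarity therefore gives
\begin{equation}
\begin{aligned}
\av{p\pb^2(1+\cos^2\theta)}&=-2\Gamma\av{\pb\ln(p+\Gamma)}+O(\Gamma+Y),\\
\av{p^2\pb(1+\cos^2\theta)}&=-2\Gamma\av{p\ln(\pb+\Gamma)}+O(\Gamma+Y).
\end{aligned}
\label{eq:ent}
\end{equation}
Adding these shows that $X\lesssim\Gamma\ell+Y$. With Eq.~\eqref{eq:Y}, we obtain $X\lesssim\Gamma\ell$ and $Y\lesssim\Gamma\sqrt\ell$.

Jensen's inequality with the probability weight $2\pb$ gives
\begin{equation}
0\le\av{2\pb\ln(1+p/\Gamma)}\le\ln(1+2X/\Gamma)=O(\ln\ell),
\end{equation}
and likewise with $p$ and $\pb$ exchanged. Both lines of Eq.~\eqref{eq:ent} thus equal $\Gamma\ell+O(\Gamma\sqrt\ell)$. In addition, stationarity of $p^2$ gives $\av Q=O(\Gamma)$, and hence $\av{p^2\pb^2}\lesssim\Gamma\sqrt\ell$.

It remains to average over $\theta$. Introduce the generators on the circle
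\begin{equation}
\mathcal A_j=-\beta\partial_\theta+\sin^2\theta\,\partial_\theta^2+(1-2j)\sin\theta\cos\theta\,\partial_\theta .
\end{equation}
For smooth $\chi(p)$ and $u(\theta)$, Eq.~\eqref{eq:ids} implies
\begin{equation}
(J\cU+\cM)(\chi u)=\chi\mathcal A_pu-2p\pb\chi'\sin\theta\cos\theta\,u'+Q\chi''u .
\end{equation}
For $\chi=p$ the right side is exactly $\chi\mathcal A_1u$. For $\chi=p\pb^2$ it is $\chi\mathcal A_1u+O(p^2\pb^2)$, and for $\chi=p^2\pb$ it is $\chi\mathcal A_0u+O(p^2\pb^2)$. In all three cases $\chi u$ has bounded second derivatives on $S^3$, so the noise contributes $O(\Gamma)$.

Let $\pi_j$ be the invariant law of $\mathcal A_j$, for $j=0,1$. For smooth $h$, the equation $\mathcal A_ju=h-\pi_j[h]$ has a smooth solution (Appendix~\ref{ap:erg}). Inserting this solution gives
\begin{equation}
\begin{gathered}
\av{ph}=\tfrac12\pi_1[h]+O(\Gamma),\\
\av{p\pb^2h}=\pi_1[h]\av{p\pb^2}+O(\Gamma\sqrt\ell),\qquad
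\av{p^2\pb h}=\pi_0[h]\av{p^2\pb}+O(\Gamma\sqrt\ell).
\end{gathered}
\label{eq:theta}
\end{equation}
Set $m_j=\pi_j[\sin^2\theta]$, which lies strictly between 0 and 1. Choosing $h=1+\cos^2\theta$ gives, up to errors $O(\Gamma\sqrt\ell)$,
\begin{equation}
\av{p\pb^2}=\frac{\Gamma\ell}{2-m_1},\qquad \av{p^2\pb}=\frac{\Gamma\ell}{2-m_0}.
\end{equation}
Finally, $s^2=(p-p\pb^2-p^2\pb)\sin^2\theta+O(|\eta|)$. We choose $h=\sin^2\theta$ and restore $\kappa$ to find
\begin{equation}
\av{\C^2}=\frac{m_1}2-\Big(\frac{m_0}{2-m_0}+\frac{m_1}{2-m_1}\Big)\frac\Gamma\kappa\ln\frac\kappa\Gamma+O\Big(\frac\Gamma\kappa\sqrt{\ln\frac\kappa\Gamma}\Big).
\label{eq:dip}
\end{equation}
Approximating $|\sin\theta|$ uniformly in the first line of Eq.~\eqref{eq:theta} also gives $\av\C\to\frac12\pi_1[|\sin\theta|]$. Appendix~\ref{ap:bessel} evaluates these constants in terms of the ratio $\Lambda=K_0(i\beta)/K_1(i\beta)$ of modified Bessel functions:
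\begin{equation}
m_1=\beta\operatorname{Im}\Lambda,\qquad m_0=\frac{m_1}{|\Lambda|^2},\qquad
\lim_{\Gamma\to0}\av\C=\frac{\operatorname{Re}\Lambda}\pi .
\label{eq:bessel}
\end{equation}

The logarithmic term is negative for every $\beta$. Sufficiently weak noise therefore lowers $\av{\C^2}$ at every measurement strength. The increase seen numerically in Ref.~\cite{Shea} can set in only after this initial dip, which may be narrow.

The logarithm comes from incomplete excursions between the two parity sectors. These are analogous to the spikes of a strongly monitored qubit~\cite{Tilloy}, and a similar logarithm occurs in the filtering of slowly switching Markov chains~\cite{Khasminskii}.

\subsection{Optimal noise}

We now consider weak monitoring, $\kappa/J\to0$. The condition $F'(\mu)=0$ reads
\begin{equation}
6400\mu^6-2720\mu^4-286\mu^2-25=0 .
\end{equation}
By Descartes' rule of signs it has exactly one positive root, $\mu_*\approx0.724$, where $F(\mu_*)\approx98.3$. To show that this root gives the global maximum of $\av{\C^2}$, we fix a small constant $\lambda_0$ and divide the noise axis into three regions.

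In the first region, $\kappa/\Gamma\le\lambda_0$ and $g\le\lambda_0$. The error in Eq.~\eqref{eq:first} is then at most half of the first-order term. A maximiser in this region thus has bounded $F(\mu)$, which confines $\mu$ to a compact set. There the error is $O(\kappa^2/J^2)$, so the maximiser converges to $\mu_*$.

In the second region, $g>\lambda_0$. Then $\delta^2=\kappa^2/(gJ^2)\to0$. The moments of $P_g$ decrease with $g$, so Eq.~\eqref{eq:lawerr} keeps $\av{\C^2}$ a fixed distance below $1/3$.

In the third region, $\Gamma/\kappa<1/\lambda_0$. Take any sequence along which $\Gamma/\kappa\to\varrho\ge0$ and the steady states converge weakly, and let brackets refer to the limit. The limit is invariant under $\cU$, so $\theta$ is uniform and $\av{\C^2}=4\av{\eta^2}+\frac12\av{p^2}$. Since $\cU$ annihilates $p^2$ and $\eta^2$, the average of $(\varrho\cN+\cM)f$ vanishes for both functions. Equation~\eqref{eq:ids} gives
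\begin{equation}
\cM p^2=2Q\ge0,\qquad \cM\eta^2=-\eta^2(2-z_1^2-z_2^2)\le-8\eta^4 .
\end{equation}
Averaging the noise terms over $\theta$, we obtain
\begin{equation}
\varrho\big(12\av{p^2}-4\big)\ge0,\qquad
8\av{\eta^4}\le\varrho\big(\tfrac12-\av{p^2}-4\av{\eta^2}\big).
\end{equation}
If $\av{\eta^4}=0$, then $\av{\C^2}\le\frac12\av p=\frac14$. Otherwise $\varrho>0$ and $\av{\C^2}<\frac12-\frac12\av{p^2}\le\frac13$. By compactness, this region also stays a fixed distance below $1/3$.

Every global maximiser $\Gamma_*$ therefore satisfies
\begin{equation}
\frac{\Gamma_*}J\to\mu_*\approx0.724,\qquad
\max_{\Gamma>0}\av{\C^2}=\frac13-\frac{F(\mu_*)}{360}\frac\kappa J+O\Big(\frac{\kappa^2}{J^2}\Big),\qquad
\frac{F(\mu_*)}{360}\approx0.273 .
\label{eq:opt}
\end{equation}
By Eq.~\eqref{eq:firstC}, the first two steps also apply to $\av\C$. Its maximum over $\Gamma\ge\kappa/\lambda_0$ has the same limiting location and the value $\frac12-0.256\,\kappa/J$ to first order.

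Since $\Lambda\simeq1+i/2\beta$ at large $\beta$, the weak-noise limits of $\av{\C^2}$ and $\av\C$ approach $1/4$ and $1/\pi$. Both averages vanish as $\Gamma\to\infty$. This proves that both are non-monotonic under sufficiently weak monitoring. In view of Eq.~\eqref{eq:dip}, $\av{\C^2}$ has at least two turning points: it falls below its weak-noise limit, rises to almost $1/3$, and then decays.

\subsection{Arbitrary noise and measurement strength}

Stationarity of $(s^2+\nu^2)^{1/2}$, with $\nu\to0$, gives $\kappa\av\C\le J\av{|w|}$. Since $|w|\le2p$ and $\av p=\frac12$, we have for all parameters
\begin{equation}
\av\C\le J/\kappa .
\label{eq:ceiling}
\end{equation}
For strong monitoring, $\beta\to0$, Eq.~\eqref{eq:bessel} gives $\lim_{\Gamma\to0}\av\C=(J/\kappa)[1+o(1)]$. The bound is thus nearly saturated without any help from the noise. The largest factor by which noise can enhance $\av\C$ tends to one in this limit, whereas it is at least $\pi/2-o(1)$ for weak monitoring.

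We finish with a lower bound in the range $\delta>\delta_0$ left open by Eq.~\eqref{eq:lawerr}. Here $\Gamma\lesssim\kappa$, and stationarity of $ws$ gives
\begin{equation}
J\av{w^2}\lesssim(J+\kappa)\av\C .
\end{equation}
We claim that $\av{w^2}+\av{s^2}\gtrsim1$. Otherwise, normalise $J+\kappa=1$ and pass to a limit of rates and steady states. The limit is stationary, has $\av p=\frac12$, and is supported on $w=s=0$, where $V_1w=1-z_1^2$. If the limiting $\kappa$ is positive, stationarity of $w^2$ forces $z_1=z_2=\pm1$, and hence $p=0$. If it vanishes, so does $\Gamma$, and $\cU$ invariance gives $\av{w^2}=2\av{p^2}\ge\frac12$. Both cases are contradictions.

Since $\av\C\ge\av{s^2}$, it follows that $\av\C\gtrsim J/(J+\kappa)$ in this range. Combining this with Eqs.~\eqref{eq:lawerr} and \eqref{eq:ceiling}, we obtain
\begin{equation}
\av\C\asymp\frac J{\sqrt{J^2+\kappa\Gamma+\kappa^2}}\qquad\text{for all }J,\Gamma,\kappa>0 .
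\label{eq:all}
\end{equation}

\section{Conclusions}

We have extended the analytical description of this noisy monitored system from short times to the steady state. Treating the noise exactly gives an expansion in the measurement rate with a time-independent error bound. When noise dominates measurement, the distribution of the concurrence is given in closed form by the single parameter $\kappa\Gamma/J^2$.

For weak monitoring, these results prove the non-monotonicity found numerically in Refs.~\cite{Shea,Leung} and determine the position and height of its maximum. They also reveal a logarithmic dip of the squared concurrence at weak noise, which is present at every measurement strength.

Our analysis assumes real states and efficient detectors, and we have not evaluated the constants in the error bounds. When $\kappa$ and $\Gamma$ are comparable, we determine the steady-state average concurrence only up to constant factors. The sign of the initial slope of $\av\C$ remains open, as does the question of whether its enhancement by noise disappears completely at a finite measurement strength.

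\appendix

\section{Uniqueness of the steady state}
\label{ap:erg}

The brackets $[R_1,\cU]$ and $[R_1,[R_1,\cU]]$ are proportional to the rotations generated by $S_3$ and $S_2$. Together with $R_1$, they span the tangent space of $S^3$ at every point. The remaining drift $\kappa\sum_iz_iV_i$ is a combination of noise fields. The parabolic H\"ormander condition therefore holds, and the transition densities are smooth~\cite{Hormander}.

In the associated control problem, the controls on $V_i$ can cancel this drift. This leaves the system $J\cU+u_1R_1+u_2R_2$, whose fields generate $so(4)$. On a compact connected semisimple group, a right-invariant system whose fields generate the Lie algebra reaches every element at some common time~\cite{Jurdjevic}. The support theorem~\cite{Stroock} and compactness then give Doeblin's condition, and hence exponential convergence to a unique steady state. Its density is smooth, and it is positive by the strong maximum principle~\cite{Bony}. Uniqueness also implies that the steady state depends weakly continuously on the rates.

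On the circle, the noise of $\mathcal A_j$ vanishes only at $\theta=0,\pi$, where the drift is $-\beta\neq0$. The same reasoning gives exponential mixing. The function $u=-\int_0^\infty e^{t\mathcal A_j}(h-\pi_j[h])\,dt$ then solves $\mathcal A_ju=h-\pi_j[h]$, and it is smooth by hypoellipticity.

\section{Relaxation estimates}
\label{ap:relax}

Here norms and inner products are those of $L^2(d\psi)$. Let $\Pi$ denote the average over the two local rotations. It projects onto $\ker\cN$, which consists of the functions of $s$. With $f^\perp=f-\Pi f$, we have $\|f^\perp\|\le\|Rf\|$, where $\|Rf\|^2=\sum_i\|R_if\|^2$.

\emph{Decay of polynomials.} We use the modified-norm method of Ref.~\cite{DMS} on the zero-mean polynomials of degree at most $N$. Constants in this paragraph depend on $N$. The operator $\mathcal B=\cU\Pi$ maps $f(s)$ to $wf'(s)$. Hence $\Pi\mathcal B=0$, and $\|\mathcal Bf\|\gtrsim\|\Pi f\|$ because the space is finite dimensional. Along $\dot f=\cL_0f$ we have $\frac d{dt}\|f\|^2\le-\Gamma\|f^\perp\|^2$ and
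\begin{equation}
\frac d{dt}(\mathcal Bf,f)=J\|\mathcal Bf\|^2+(\mathcal Bf,\cL_0f^\perp)+J(\mathcal B\cU f^\perp,f^\perp)
\ge\frac JK\|\Pi f\|^2-K\frac{J^2+\Gamma^2}J\|f^\perp\|^2 .
\end{equation}
For a sufficiently small constant $k>0$, the quantity $\|f\|^2-k(\Delta/J)(\mathcal Bf,f)$ is therefore comparable to $\|f\|^2$ and decays at a rate $\gtrsim\Delta$. Equivalence of norms gives the same decay in the supremum norm. The argument also applies to $\cL_0^\dagger$.

\emph{Expansion of the density.} Let $q_1$ be the zero-mean quartic solution of $\cL_0^\dagger q_1=-\cM^\dagger1$. The previous paragraph gives $\|q_1\|\lesssim1/\Delta$. The remainder $r=q-1-\kappa q_1$ obeys $\cL^\dagger r=-G$, where $G=\kappa^2\cM^\dagger q_1$ and $\|G\|\lesssim\kappa^2/\Delta$. Pairing this equation with $r$ and using Eqs.~\eqref{eq:chain} and \eqref{eq:adj}, we find
\begin{equation}
\Gamma\|Rr\|^2+\kappa\|Vr\|^2\le8\kappa\|r\|^2+2\|G\|\,\|r\| .
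\end{equation}

To control $\Pi r$, define $u(s)=(1-s^2)^{-1}\int_{-1}^s\Pi r\,ds'$. Since $r$ has zero mean, Hardy's inequality gives $\|u\|+\|(1-s^2)u'\|\lesssim\|\Pi r\|$. Moreover, $\Pi\,\cU(wu)=[(1-s^2)u]'=\Pi r$. We pair the equation for $r$ with $wu$ and integrate the $\cM$ term by parts once. This yields
\begin{equation}
J\|\Pi r\|\lesssim(J+\Gamma)\|r^\perp\|+\kappa(\|Vr\|+\|r\|)+\|G\| .
\end{equation}
For $\kappa\le\Delta$, and since $\Delta\le J$, the two estimates combine to give
\begin{equation}
\|r\|^2\lesssim\frac\kappa\Delta\|r\|^2+\frac{\|G\|\,\|r\|}\Delta+\frac{\|G\|^2}{\Delta^2}.
\end{equation}
Thus $\|r\|\lesssim\kappa^2/\Delta^2$ when $\kappa/\Delta$ is small.

\section{Error bounds for the concurrence distribution}
\label{ap:err}

In this appendix $\|f\|=\av{f^2}^{1/2}$. Stationarity of $\ln q$, together with Eqs.~\eqref{eq:chain} and \eqref{eq:adj}, gives
\begin{equation}
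\sum_i\big(\Gamma\|R_i\ln q\|^2+\kappa\|V_i\ln q\|^2\big)=2\kappa\av{\cM^\dagger1}\le16\kappa .
\end{equation}
Integration by parts then shows that, for any smooth $f$,
\begin{equation}
|\av{R_if}|\le4\delta\|f\|,\qquad |\av{\cM f}|\lesssim\sum_i\|V_if\| .
\end{equation}
The oscillating factors in Eq.~\eqref{eq:stein} are derivatives along the noise fields:
\begin{equation}
y=\tfrac14\sum_iR_i(x_iz_i),\qquad z_1z_2=\tfrac12R_1(x_1z_2),\qquad
\xi=-\tfrac12R_1(\psi^T\sigma_{1,z}\sigma_{2,x}\psi).
\end{equation}
We also use $|x_i|,|z_i|\le\sqrt{1-s^2}$ and $\kappa J/\Gamma=\delta D\sqrt{4g}$. The three terms on the right of Eq.~\eqref{eq:stein} are then bounded, up to constants, by
\begin{equation}
\delta D\big(\|(1-s^2)u'\|+\|u\|\big),\qquad
\delta Dg\,\|s^2(1-s^2)u'\|,\qquad
\delta D\sqrt g\,\big(\|s(1-s^2)u'\|+\|u\|\big).
\label{eq:three}
\end{equation}
By approximation, these bounds extend to continuously differentiable $u$.

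\emph{Test functions.} Let $\eps=(1+g)^{-1/2}$ and $\omega=(\eps^2+s^2)^{1/2}$. Then $1+gs^2\asymp\omega^2/\eps^2$ and $P_g\asymp\eps^3/\omega^4$. Suppose that $h$ is even and $|h|\le\omega^k$, with $k\in\{0,1,2\}$. Its mean $\bar h$ under $P_g$ satisfies $|\bar h|\lesssim\eps^k$. The equation $Au'+Bu=h-\bar h$ has the odd solution
\begin{equation}
u(s)=-\frac{1+gs^2}{D(1-s^2)}\int_s^1\frac{h(s')-\bar h}{(1+gs'^2)^2}\,ds' .
\label{eq:u}
\end{equation}
For $s\ge0$ we have $\int_s^1\omega^{k-4}ds'\lesssim(1-s)\omega^{k-3}$. This bounds $u$, and the equation then bounds $u'$:
\begin{equation}
D|u|\lesssim\eps^2\omega^{k-1},\qquad D(1-s^2)|u'|\lesssim\eps^2\omega^{k-2}.
\end{equation}
The three quantities in Eq.~\eqref{eq:three} are therefore at most of order
\begin{equation}
\delta\eps^2\|\omega^{k-2}\|,\qquad \delta\|\omega^k\|,\qquad \delta\eps\|\omega^{k-1}\| .
\label{eq:three2}
\end{equation}
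Taking $k=0$ and using $\omega\ge\eps$ proves the first bound in Eq.~\eqref{eq:lawerr}. For $g\le1$, this also proves both moment formulas.

\emph{Moments for $g>1$.} Here $J/\Gamma=\delta/\sqrt g\asymp\delta\eps$. Since $\cN y=-8y$, stationarity of $\phi(s)y$ gives
\begin{equation}
\Gamma|\av{\phi y}|\lesssim J\av{|\phi|+|\phi'|}+\kappa\av{|\phi|+|s\phi'|+|s^2\phi''|}.
\label{eq:second}
\end{equation}
First put $u=s$ in Eq.~\eqref{eq:stein}. Then $Au'+Bu\le D-\kappa s^2/2$ and $|\cM(ws)|\lesssim|s|$. Using Eq.~\eqref{eq:second} with $\phi=s^2$, we obtain
\begin{equation}
\|s\|^2\lesssim\eps^2+\delta\eps\|s\|+\delta^2\|s\|^2 .
\end{equation}
Hence $\|\omega\|\lesssim\eps$ when $\delta$ is small. For $h=|s|$, all the terms in Eq.~\eqref{eq:three2} are then $O(\delta\eps)$, while $\bar h\asymp\eps$. This proves the formula for $\av\C$.

For $h=s^2$ we have $\bar h\asymp\eps^2$, and the first and third terms in Eq.~\eqref{eq:three2} are $O(\delta\eps^2)$. The second term needs a sharper estimate. The singularities $\pm i/\sqrt g$ of Eq.~\eqref{eq:u} lie at a distance of at least $\omega(s)$ from $s$. The bound on $u$ thus persists in the complex disc of radius $\omega(s)/4$ around $s$. Cauchy's estimates show that $\phi=s^2u'$ obeys $D|\phi^{(j)}|\lesssim\eps^2\omega^{2-j}$ for $j\le2$. Since $\kappa\eps^2\le2D$, Eq.~\eqref{eq:second} yields
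\begin{equation}
\kappa|\av{s^2yu'}|\lesssim(J\eps+\kappa\eps^2)/\Gamma\lesssim\delta\eps^2 .
\end{equation}
This completes the proof of Eq.~\eqref{eq:lawerr}.

\section{Weak-noise constants}
\label{ap:bessel}

The generator $\mathcal A_1$ describes a monitored Rabi qubit, whose invariant density is known~\cite{Benoist}. The generator $\mathcal A_0$ describes the phase of the Dirac equation with a random mass~\cite{Bouchaud}. We derive the averages that we need.

In the variable $v=\cot\theta$,
\begin{equation}
\mathcal A_j=(1+v^2)(\partial_v^2+\beta\partial_v)+(1+2j)v\,\partial_v .
\end{equation}
The stationary density $\rho(v)$ carries a constant flux
\begin{equation}
\Phi=[\beta(1+v^2)+(1+2j)v]\rho-[(1+v^2)\rho]' .
\end{equation}
For $k>0$, its Fourier transform $\hat\rho=\int e^{-ikv}\rho\,dv$ therefore solves $\hat\rho''+(1+2j)\hat\rho'/\zeta-\hat\rho=0$, where $\zeta=k+i\beta$. Boundedness and $\hat\rho(0)=1$ select
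\begin{equation}
\hat\rho=\Big(\frac{i\beta}\zeta\Big)^j\frac{K_j(\zeta)}{K_j(i\beta)} .
\end{equation}
Since $\sin^2\theta=1/(1+v^2)$, we have $m_j=\operatorname{Re}\int_0^\infty e^{-k}\hat\rho\,dk$. The integrals follow from
\begin{equation}
[\zeta e^{-\zeta}(K_0-K_1)]'=e^{-\zeta}K_0,\qquad [e^{-\zeta}(K_0-K_1)]'=e^{-\zeta}K_1/\zeta .
\end{equation}
They give $m_0=\operatorname{Re}(i\beta/\Lambda)$ and $m_1=-\operatorname{Re}(i\beta\Lambda)$.

For the last constant, integrate $\mathcal A_1\cos\theta=\beta\sin\theta$ against $\rho$ over $0<\theta<\pi$. The boundary terms give $\beta\pi_1[|\sin\theta|]=2\Phi$. The tail $\rho=\Phi/(\beta v^2)+O(|v|^{-3})$ implies $\operatorname{Re}\hat\rho'(0^+)=-\pi\Phi/\beta$, while the explicit solution gives $\hat\rho'(0^+)=-\Lambda-2/(i\beta)$. Hence $\pi_1[|\sin\theta|]=(2/\pi)\operatorname{Re}\Lambda$, which completes the derivation of Eq.~\eqref{eq:bessel}.

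\end{document}
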